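# An effective classical potential with error bounds uniform in temperature and system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit effective potential whose classical Boltzmann distribution approximates the quantum position distribution in any dimension. The potential energy is expanded about a relaxed point, found by one classical minimization, instead of about the starting point of the path. The result has no adjustable parameters and no Gaussian caustics. It bounds the exact effective potential from above, is exact for harmonic systems, and reproduces the Wigner–Kirkwood series through $\hbar^4$. For one nondegenerate well, or several symmetry-equivalent wells, we prove that the $L^1$ error of the distribution is $O(\hbar)$ uniformly down to zero temperature. By comparison, the recently proposed local harmonic potential has an error of at least order $\hbar^{1/2}$ in wells with cubic anharmonicity. Our potential is the first member of a hierarchy. For uniformly convex lattices, the $n$th member gives a relative entropy $O(\hbar^{n+1})$ per degree of freedom, uniformly in temperature and system size.

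## I. Introduction

The equilibrium structure of a system with light nuclei is encoded in the diagonal of the Boltzmann operator. For $\hat H=-\tfrac12\hbar^2\nabla^2+V$ in $d$ mass-weighted coordinates, the relation

$$
\langle x|e^{-\beta\hat H}|x\rangle=(2\pi\beta\hbar^2)^{-d/2}\,e^{-\beta V_{\rm QM}(x)}\tag{1}
$$

defines an exact effective potential. The thermal average of any function of position is then a classical average over $P_{\rm QM}\propto e^{-\beta V_{\rm QM}}$. Path-integral simulations sample this distribution with a number of replicas that grows on cooling, so explicit approximations to $V_{\rm QM}$ are desirable. The Wigner–Kirkwood series [1] provides one at high temperature. The Feynman–Hibbs and Feynman–Kleinert potentials [2,3] describe the path centroid, whose distribution differs from $P_{\rm QM}$.

Sadhasivam, Althorpe and Kapil [4] recently expanded $V$ to second order about the starting point of the path. After a renormalization and a "harmonic mapping", they obtained, in one dimension,

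$$
V_{\rm LH}=V\,\Xi-\frac1{2\beta}\ln\Xi,\qquad \Xi=\frac{\tanh\xi}{\xi},\qquad \xi=\tfrac12\beta\hbar\sqrt{V''(x)}.\tag{2}
$$

This gives the correct distribution in the classical and harmonic limits, but the two modifications come without an error estimate. Jarzynka [5] extended the pre-mapping formula to many dimensions. That Gaussian ceases to exist wherever a Hessian eigenvalue reaches $-(\pi/\beta\hbar)^2$, and substantial errors appear before this caustic.

Systematic corrections have a longer history. Royer [6] developed the cumulant expansion about the starting point. Mak and Andersen, and Cao and Berne, used harmonic references adapted to low temperature [7]. Bachmann, Kleinert and Pelster [8] optimized the centre and frequency of the reference at every point and order. Alternatively, $V_{\rm QM}$ can be learned from path-integral forces [9,10]. We know of no proven temperature-uniform error bound for any of these approximations. The closest rigorous results in large dimension concern the ground state [11] or high temperature [12].

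In this work we first show that no correction built from finitely many derivatives of $V$ at the starting point can be uniformly accurate in temperature. We then move the expansion point in a way that removes both this obstruction and the caustics. The cumulant expansion itself is that of Refs. [6,8]. The new elements are the obstruction, the choice of expansion point, and the error bounds, which hold to every order and uniformly in temperature and system size. All results are analytical.

## II. Theory

### A. The variational approach

Write $b=\beta\hbar$. Let $X(\tau)=x+\sqrt\hbar\,B(\tau)$, where $B$ is a standard Brownian bridge on $[0,b]$. Split $V=T+R$ with $T$ quadratic, and define

$$
\mathcal F(\lambda)=-\ln\mathbb E\exp\Big\{-\frac1\hbar\int_0^b(T+\lambda R)(X(\tau))\,d\tau\Big\}.\tag{3}
$$

The Feynman–Kac formula gives $\mathcal F(1)=\beta V_{\rm QM}(x)$. The Gaussian reference at $\lambda=0$ exists if $\nabla^2T>-\pi^2/b^2$, and the derivatives of $\mathcal F$ there are, up to sign, Gaussian cumulants. Jensen's inequality gives Feynman's bound [2],

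$$
\mathcal F(1)\le\mathcal F(0)+\mathcal F'(0).\tag{4}
$$

The distribution depends on $\beta V_{\rm QM}$. Uniform accuracy therefore requires the position-dependent part of the error in the potential to decrease as $1/\beta$.

### B. The starting-point *ansatz*

Consider any one-dimensional prescription

$$
V_{\rm eff}(x)=V(x)+G_\beta\big(V'(x),\dots,V^{(k)}(x)\big)\tag{5}
$$

with $G_\beta$ differentiable. This class contains the truncated Wigner–Kirkwood series, the truncated derivative expansion of Ref. [6], and the pre-mapping potentials of Refs. [4,5].

**Proposition 1.** *Set $\hbar=1$ and $V=x^2/2+\nu U_j$, where $U_j$ is smooth, compactly supported, and equal to $x^j$ near $[-1,1]$. For every $\beta$ there is a $j\in\{1,\dots,k+1\}$ such that $\beta\,\partial_\nu(V_{\rm eff}-V_{\rm QM})|_{\nu=0}$ varies by at least $2^{-2k-1}\beta-C$ over $[-1,1]$. The constant $C$ is independent of $\beta$ and $G_\beta$.*

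*Proof.* The linearization of Eq. (5) is $\mathcal L_xU=U(x)+\sum_{l=1}^kc_l(x,\beta)U^{(l)}(x)$. Let $m$ be the largest variation of $x\mapsto\mathcal L_x(y^j)$ over $[-1,1]$ for $1\le j\le k+1$.

For $p_x(y)=(y-x)^{k+1}$ we have $\mathcal L_xp_x=0$. Since also $\mathcal L_x1=1$, the binomial theorem gives

$$
|\mathcal L_0p_x|=|(\mathcal L_0-\mathcal L_x)p_x|\le2^{k+1}m .
$$

But $\mathcal L_0p_x$ is a polynomial in $x$ of degree $k+1$ with leading coefficient $\pm1$. By Chebyshev's theorem its modulus reaches $2^{-k}$ on $[-1,1]$. Hence $m\ge2^{-2k-1}$.

The exact first-order change of $\beta V_{\rm QM}$ is $\int_0^b\langle U_j(X(\tau))\rangle d\tau$, averaged over the harmonic bridge. This bridge depends on $x$ only through its mean $x\phi_\tau$, where

$$
\phi_\tau=\frac{\cosh(\tau-b/2)}{\cosh(b/2)},\qquad\int_0^b\phi_\tau\,d\tau=2\tanh\frac b2 .\tag{6}
$$

The exact change therefore has slope at most $2\max|U_j'|$. ∎

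Equation (2) lies outside the class (5) because it multiplies $V$ by a position-dependent factor. Its predictions consequently depend on the zero of energy, and Sec. IV shows that they are incorrect at first order in the anharmonicity.

### C. The relaxed-point *ansatz*

#### 1. The effective potential

We expand $V$ about a global minimizer

$$
z(x)\in\operatorname*{argmin}_y\Big\{V(y)+\frac4{b^2}|y-x|^2\Big\}.\tag{7}
$$

This is Moreau's proximal point [13], and it is unique for almost every $x$. Physically, it is the most probable position of the second bead of a two-bead ring polymer whose first bead is held at $x$. It approaches $x$ at high temperature and a minimum of $V$ at low temperature.

With $K=\nabla^2V(z)$, the conditions for a minimum are

$$
\nabla V(z)=\frac8{b^2}(x-z),\qquad K\ge-\frac8{b^2}.\tag{8}
$$

Since $8<\pi^2$, the reference never reaches a caustic, however negative the curvature of $V$ is elsewhere.

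Let $T_z$ be the second-order Taylor polynomial of $V$ at $z$, and put $R_z=V-T_z$ and $f=\nabla T_z(x)$. Define the matrices $\Omega=\sqrt K$, $\xi=b\Omega/2$ and $\Xi=\xi^{-1}\tanh\xi$. The reference bridge has mean and covariance

$$
\begin{aligned}
q_\tau&=z+\Big[\Phi_\tau-\frac{8(1-\Phi_\tau)}{b^2K}\Big](x-z),\qquad \Phi_\tau=\frac{\cosh\Omega(\tau-b/2)}{\cosh\xi},\\
\Sigma_\tau&=\hbar\,\frac{\sinh\Omega\tau\,\sinh\Omega(b-\tau)}{\Omega\sinh\Omega b}.
\end{aligned}\tag{9}
$$

These are real analytic functions of $K$ in the range (8). The harmonic-oscillator density matrix gives $\mathcal F(0)=\beta V_0$, where

$$
V_0(x)=T_z(x)+\frac12f\cdot\frac{\Xi-1}{K}f+\frac1{2\beta}\operatorname{tr}\ln\frac{\sinh2\xi}{2\xi}.\tag{10}
$$

The potential we propose is

$$
\boxed{\;V_1(x)=V_0(x)+\frac1b\int_0^b\mathbb E\,R_z\big(q_\tau+\Sigma_\tau^{1/2}N\big)\,d\tau\;}\tag{11}
$$

with $N$ a standard normal vector. Higher members are defined by $\beta V_n=\sum_{k=0}^n\mathcal F^{(k)}(0)/k!$ with $T=T_{z(x)}$. We write $P_n\propto e^{-\beta V_n}$.

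**Theorem 1.** *Let $V\in C^2(\mathbb R^d)$ be bounded below, with $V$ and $\nabla V$ growing at most exponentially. The following hold at every temperature.*

*(a) $V_1$ is finite and $V_1\ge V_{\rm QM}$ everywhere. Thus $P_1$ is normalizable whenever $P_{\rm QM}$ is.*

*(b) Each $V_n$ is exact for quadratic $V$, additive over noninteracting subsystems, and covariant under rigid motions and shifts of the energy zero.*

*(c) If $\nabla^2V\ge\kappa-\pi^2/b^2$ with $\kappa>0$, then*

$$
V_1-V_{\rm QM}\le\frac1{2\kappa b}\int_0^b\mathbb E\big|\nabla R_z(q_\tau+\Sigma_\tau^{1/2}N)\big|^2d\tau .\tag{12}
$$

*Proof.* Part (a) follows from Eqs. (4) and (8). For (b), $R_z$ vanishes when $V$ is quadratic, and both Eq. (7) and Eq. (3) have the stated additivity and covariance.

For (c), $\beta(V_1-V_{\rm QM})$ is the relative entropy of the reference bridge with respect to the exact bridge. The exact action divided by $\hbar$ has Hessian at least $\kappa/\hbar$ on $L^2(0,b)$. The logarithm of the ratio of the two measures has gradient $\nabla R_z/\hbar$. Applying the logarithmic Sobolev inequality (B1) to discretized paths and passing to the limit gives Eq. (12). ∎

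#### 2. Uniform error bounds

To treat extended systems, assign each coordinate $i$ to a site of $\mathbb Z^3$, with a bounded number of coordinates per site. Let $|i-j|$ be the maximum-norm distance between sites. A molecule counts as a single site.

Let $V$ be smooth, let $0<\varepsilon\le1$ measure its anharmonicity, and put $m_i(x)=1+\max_{|j-i|\le1}|x_j|$. We assume:

* **(H1)** $\partial_i\partial_jV=0$ for $|i-j|>1$, and $|\partial_i\partial_jV|\le C_0$ for $|i-j|=1$.
* **(H2)** $|\partial_i\partial_jV|\le C_1m_i^{p_1}$, and $|\partial_i\partial^\alpha V|\le\varepsilon C_km_i^{p_k}$ for $|\alpha|=k\ge2$.
* **(H3)** $\nabla^2V\ge1-4/b^2$.

The number 1 in (H3) fixes the unit of frequency. Uniformly convex lattices, including those with quartic on-site terms, satisfy (H3) at all temperatures. Nonconvex potentials with Hessian bounded below satisfy it above a temperature that does not depend on system size.

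For $\hbar\le1$ define

$$
t=\min(1,b),\qquad\delta=\sqrt{\hbar t},\qquad\eta=\varepsilon\delta t^2 .
$$

Here $\delta$ is the width of a path and $\eta$ is the expansion parameter. The size of the configuration near coordinate $i$ is measured by

$$
h_i(x)=\max_j\frac{1+|x_j|+|x_j-z_j|/\delta}{(1+|i-j|)^4}.
$$

**Theorem 2.** *Assume (H1)–(H3). For each $n\ge0$ there are constants $C,p$, independent of $\beta,\hbar,\varepsilon$ and $d$, such that for all $x$ and $i$,*

$$
|V_n-V_{\rm QM}|\le C\varepsilon\delta^3\eta^n\sum_jh_j^p,\tag{13}
$$

$$
\beta\,|\partial_i(V_n-V_{\rm QM})|\le C\varepsilon t^2\eta^nh_i^p .\tag{14}
$$

The proof is in Appendix A. At fixed $\beta$ and $x$, Eq. (13) is $O(\hbar^{3n+3})$, so $V_1$ contains the complete $\hbar^2$ and $\hbar^4$ Wigner–Kirkwood terms. Equation (2) already differs from the exact potential at order $\hbar^2$, by $b^2(V'^2-2VV''-V''/\beta)/24$. Equation (14) is the kind of temperature-uniform estimate that Proposition 1 rules out for starting-point formulas.

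The next two theorems concern the distribution itself. Write $\mathcal D(P\|Q)=\int P\ln(P/Q)$, and fix any $\beta_0>0$.

**Theorem 3.** *Assume (H1), (H2), $\nabla^2V\ge1$, $\nabla V(0)=0$ and $\beta\ge\beta_0$. Put*

$$
a^2=\frac\hbar2\coth\frac b2,\qquad\gamma^2=(\varepsilon^2\hbar)^{n+1}t^{5n+3},
$$

*and normalize $P_n$ on the box $|x_i|\le a\ln(1/\gamma)$. There are $C,\gamma_0>0$, independent of $\beta,\hbar,\varepsilon$ and $d$, such that for $\gamma\le\gamma_0$,*

$$
\frac1d\,\mathcal D(P_n\|P_{\rm QM})\le C\gamma^2 .\tag{15}
$$

*Consequently, the average of $d^{-1}\sum_io_i(x_i)$, with $|o_i'|\le1$, is reproduced to within $Ca\gamma$.*

The proof is in Appendix B. The box, which is many thermal widths across, is included because higher cumulants need not be confining. No such restriction is needed for $V_1$ in the next result, which allows barriers and is proved in Appendix C.

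**Theorem 4.** *Fix $d$. Let $V$ be smooth, with polynomially bounded derivatives, Hessian bounded below, and $V\ge c|x|^2-C$ for some $c>0$. Suppose that its global minima are nondegenerate, and that any two of them are related by a Euclidean symmetry of $V$. Then there are $C',\hbar_0>0$ such that*

$$
\int_{\mathbb R^d}|P_1-P_{\rm QM}|\,dx\le C'\hbar\,t^5\qquad\text{for all }\hbar\le\hbar_0,\ \beta\ge\beta_0 .\tag{16}
$$

## III. Evaluation of the potential

One evaluation of $V_1$ requires a minimization in $d$ variables, one Hessian diagonalization, and a Gaussian smearing. No frequency matrix is optimized. For polynomial force fields, the smearing and the time integral are elementary in the eigenbasis of $K$.

For example, let $V=\pm\omega^2x^2/2+gx^4/4$. Then $z$ is the root of

$$
gz^3+(8/b^2\pm\omega^2)z=8x/b^2
$$

that has the sign of $x$, and $K=\pm\omega^2+3gz^2$. With $r=q_\tau-z$ and a bar denoting the time average,

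$$
V_1=V_0+gz\,\overline{(r^3+3r\Sigma)}+\frac g4\,\overline{(r^4+6r^2\Sigma+3\Sigma^2)} .\tag{17}
$$

Here $r$ is linear in $\Phi_\tau$, and $\Sigma_\tau=(\hbar/2\Omega)(1-\Phi_\tau^2)\coth\xi$. Only the averages $I_k=\overline{\Phi^k}$ with $k\le4$ are therefore needed. Integration by parts gives

$$
I_0=1,\qquad I_1=\Xi,\qquad kI_k=\Xi+(k-1)I_{k-2}\operatorname{sech}^2\xi .\tag{18}
$$

For a Morse potential, $\mathbb E\,e^{-\alpha X}=e^{-\alpha q+\alpha^2\Sigma/2}$ reduces Eq. (11) to one quadrature.

## IV. Analytical results

### A. Perturbed harmonic and quartic potentials

Take $V=x^2/2+gx^4/4$ with $\hbar=1$, and let $\beta\to\infty$. Up to constants, Eqs. (17) and (2) become

$$
\beta V_1\to\Big(1+\frac{3g}8\Big)x^2+\frac g8x^4,\qquad
\beta V_{\rm LH}\to\Big(1+\frac{3g}4\Big)x^2-gx^4+O(g^2).
$$

To first order in $g$, the former gives the exact variance $\frac12-\frac38g$. The latter gives $\frac12+\frac98g$, so its correction has the wrong sign.

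The pure quartic $V=x^4/4$ has no curvature at its minimum and needs a modification. One can construct $z$ and $T_z$ from the convolution of $V$ with a Gaussian of fixed variance $\sigma^2$, while keeping $R_z=V-T_z$. Equation (8) then holds for the smoothed potential, so Theorem 1(a) is unchanged.

At zero temperature, the self-consistent choice [3] is $\sigma^2=1/(2\Omega)$ with $\Omega^3=3/2$. It gives

$$
\beta V_1\to\tfrac34\Omega x^2+\tfrac1{12}\Omega^2x^4\approx0.859x^2+0.109x^4 ,
$$

a first-order density of the type treated in Ref. [8]. With the known ground-state energy $E_0\approx0.4208$ [14], the Schrödinger equation gives the exact expansion

$$
2E_0x^2+\tfrac23E_0^2x^4+\dots\approx0.842x^2+0.118x^4+\dots
$$

Equation (2) instead gives a density that diverges as $|x|^{-1/2}$ at the origin. This comparison is illustrative, since Theorems 3 and 4 do not cover the pure quartic.

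### B. Morse and double-well potentials

Both potentials have cubic anharmonicity at the bottom of a well. Write $V=x^2/2+\nu x^3+O(x^4)$, with the energy zero at the minimum. Fix $b$, take $x=O(\sqrt\hbar)$, and put $\theta=\tanh(b/2)$.

To first order in $\nu$, Eq. (11) adds to the harmonic result the average of $\nu X^3$ over the harmonic bridge. That bridge has mean $x\phi_\tau$ and variance $a^2(1-\phi_\tau^2)$, with $a^2=\hbar/2\theta$. Using $\int_0^b\phi_\tau^3d\tau=2\theta-\frac43\theta^3$, we obtain

$$
\beta V_1=\frac{\theta x^2}\hbar+\nu\Big[\Big(2\theta-\frac43\theta^3\Big)\frac{x^3}\hbar+2\theta^2x\Big]+\text{const}+O(\hbar).\tag{19}
$$

Inserting $\sqrt{V''}=1+3\nu x+O(x^2)$ into Eq. (2), with $\zeta=b(1-\theta^2)-2\theta$, gives

$$
\beta V_{\rm LH}=\frac{\theta x^2}\hbar+\nu\Big[\Big(2\theta+\frac32\zeta\Big)\frac{x^3}\hbar-\frac{3\zeta}{4\theta}x\Big]+\text{const}+O(\hbar).\tag{20}
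$$

The leading mean displacements within the well are therefore

$$
\langle x\rangle_1=-3\nu a^2,\qquad\langle x\rangle_{\rm LH}=-3\nu a^2\,\frac b{\sinh b}.\tag{21}
$$

The first is the exact leading term, as the identity $\langle V'\rangle_{\rm QM}=0$ confirms. The second vanishes at zero temperature.

For the OH Morse oscillator of Ref. [4] at 300 K, $\beta\hbar\omega\approx18$ and the leading elongation is about 0.016 Å. Equation (11) reproduces this term, whereas Eq. (2) multiplies it by about $6\times10^{-7}$.

**Proposition 2.** *Let $d=1$ in Theorem 4, with $V=0$ and $V'''\neq0$ at a global minimum. At any fixed $b>0$ there is $c>0$ such that $\int|P_{\rm LH}-P_{\rm QM}|\ge c\sqrt\hbar$ for small $\hbar$, however the regions of negative curvature are treated.*

*Proof.* Put $u=x/\sqrt\hbar$. On $|u|\le1$, Eqs. (19) and (20) give $P_{\rm LH}/P_1=A[1+\sqrt\hbar\,Q(u)+O(\hbar)]$, where $A$ is a normalization constant and $Q$ is a polynomial. By Eq. (21), $Q$ is not constant. The density of $u$ under $P_1$ is bounded below on this interval, so $\int|P_{\rm LH}-P_1|\ge c\sqrt\hbar$ whatever the value of $A$. Equation (16) completes the proof. ∎

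The symmetric quartic double well satisfies these hypotheses. For it, the closed form (17) lowers the error from at least order $\hbar^{1/2}$ to order $\hbar$. The new bound continues to hold at temperatures below the tunnelling splitting.

## V. Discussion and Conclusions

Expanding about the relaxed point removes two defects of starting-point potentials. The second-order condition for a minimum keeps the reference away from caustics. In addition, the relaxed point depends on $x$ only at order $\beta^{-2}$ at low temperature. Errors proportional to $\beta$ thus become independent of position and cancel on normalization. The resulting hierarchy is size consistent, and its error is controlled to every order.

The results have limits. They are small-parameter estimates: we have not evaluated the constants in Theorems 2–4, and we do not claim convergence as $n\to\infty$. At low temperature they give no quantitative guarantee for shallow double wells, and they exclude degenerate minima and acoustic modes. The potential can also have kinks or jumps where the minimizer in Eq. (7) changes branch. Finally, full optimization of the reference [8] gives a first-order upper bound at least as tight as Eq. (11). In $d$ dimensions, however, it involves $O(d^2)$ parameters at each configuration, and our theorems show that the stated orders are reached without it.

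Equation (14) may also be useful for learning $V_{\rm QM}$ from data [9,10]. Under its hypotheses, subtracting $V_1$ leaves a residual force of second order in the anharmonicity, with a bound that does not deteriorate with cooling or system size.

## Appendix A: Proof of Theorem 2

Constants $C,c,p$ may change from line to line. We use a Langevin representation, in the spirit of Helffer and Sjöstrand [15], with exponential weights of Combes–Thomas type [16].

### 1. A linear estimate

Fix $x$ and $z=z(x)$, and put $V^\lambda=T_z+\lambda R_z$ for $0\le\lambda\le1$. Its Hessian is $(1-\lambda)K+\lambda\nabla^2V$, which satisfies (H1) and (H3).

Divide $[0,b]$ into $M\ge2$ intervals, and let $\Delta$ be the discrete second derivative in $\tau$. With Dirichlet conditions $-\Delta\ge8/b^2$, so the discretized action is uniformly convex. Its Boltzmann measure is therefore the $s\to\infty$ limit of the process

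$$
dX=[\Delta X-\nabla V^\lambda(X)]\,ds+\sqrt{2\hbar M/b}\;d\mathcal W .\tag{A1}
$$

Here $\mathcal W$ is a standard Wiener process, and $X=x$ initially and at $\tau=0,b$. We use the same noise for all $\lambda$, so $X$ is smooth in $\lambda$.

For a random field $Y$, write $Y=\mathcal O(\alpha)$ if

$$
(\mathbb E|Y_i|^r)^{1/r}\le C_r\,\alpha\,h_i^p\qquad\text{for every }r\ge1,
$$

with $p$ independent of $r$, uniformly in $i,s,\tau,\lambda,M$ and the parameters of the theorem. Since $h_j\le(1+|i-j|)^4h_i$, Hölder's inequality shows that these orders multiply for products at neighbouring sites. They are also preserved by sums with exponentially decaying weights.

**Lemma.** *Let $A(s,\tau)$ be symmetric matrices, possibly random, that obey the bounds (H1) and (H3). Suppose $\partial_sY=\Delta Y-AY+\Psi$, with zero initial and boundary values. If $\Psi=\mathcal O(\alpha)$, then $Y=\mathcal O(t^2\alpha)$.*

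*Proof.* Fix $i$ and let $w=\operatorname{diag}_j(e^{-\mu|i-j|})$. By (H1), a fixed small $\mu>0$ ensures $\|wAw^{-1}-A\|\le\frac12$. By the Cauchy–Schwarz inequality, the Euclidean norm $y=|wY|$ satisfies

$$
\partial_sy\le(\Delta-\tfrac12+4/b^2)\,y+|w\Psi| .
$$

The operator on the right is negative definite and has nonnegative off-diagonal entries. Thus $y$ is bounded by the integral of $|w\Psi|$ against a nonnegative *deterministic* kernel.

The mass of this kernel is at most the solution of $(-\Delta+\frac12-4/b^2)v=1$. The function $\tau(b-\tau)$ is a supersolution for every $b$, and the constant 4 is one for $b\ge4$. Hence $v\le4t^2$. Since $|Y_i|\le y$, Minkowski's inequality proves the claim. ∎

The same weighted quadratic form gives

$$
\big|[(1+b^2A/8)^{-1}]_{ij}\big|\le\frac{Ce^{-\mu|i-j|}}{1+b^2}.\tag{A2}
$$

If $A\ge1$, it also gives $|[A^{-1}]_{ij}|\le2e^{-\mu|i-j|}$.

### 2. Derivatives in the coupling

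Let $G$ solve $dG=(\Delta-1)G\,ds+\sqrt{2\hbar M/b}\,d\mathcal W$ with zero initial and boundary values. Each component is Gaussian with variance at most $\hbar\min(b/4,1/2)$, so $G=\mathcal O(\delta)$.

The field $Y=X-x-G$ satisfies the equation of the Lemma. The matrix $A$ is the average of $\nabla^2V^\lambda$ along the segment from $x+G$ to $X$, and $\Psi=G-\nabla V^\lambda(x+G)$. Equation (8) and (H2) give $\Psi=\mathcal O(\delta/t^2)$. Therefore

$$
X-z=\mathcal O(\delta).\tag{A3}
$$

Taylor's theorem now gives $\nabla R_z(X)=\mathcal O(\varepsilon\delta^2)$ and $\nabla^2R_z(X)=\mathcal O(\varepsilon\delta)$. Higher derivatives are $\mathcal O(\varepsilon)$. By (H1), each of these tensors has a bounded number of nonzero entries for a given first index.

We claim that $X^{(k)}=\partial_\lambda^kX=\mathcal O(\delta\eta^k)$ for $k\ge1$. Write

$$
\partial_\lambda^k[\nabla V^\lambda(X)]=\nabla^2V^\lambda(X)X^{(k)}+\Psi_k .
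$$

By the chain rule, $\Psi_k$ is a finite sum of terms $\nabla^{l+1}R_z(X)[X^{(k_1)},\dots,X^{(k_l)}]$ with bounded coefficients. In each term, either $l\ge2$ and $\sum k_j=k$, or $l\ge0$ and $\sum k_j=k-1$. Only derivatives of order below $k$ occur.

By induction, and because $\delta,\eta\le1$, every term is $\mathcal O(\varepsilon\delta^2\eta^{k-1})$. Differentiating Eq. (A1) and applying the Lemma gives $X^{(k)}=\mathcal O(t^2\varepsilon\delta^2\eta^{k-1})$, which is the claim.

The same counting yields three bounds:

$$
\begin{aligned}
\big|\partial_\lambda^n\langle R_z(X)\rangle\big|&\le C\varepsilon\delta^3\eta^n\textstyle\sum_jh_j^p,\\
\big|\partial_\lambda^{n+1}\langle\partial_iV^\lambda(X)-X_i\rangle\big|&\le C\varepsilon\delta^2\eta^nh_i^p,\\
\big|\partial_\lambda^{n+1}\langle(1-\lambda)\nabla^2\partial_iV(z)[X-z,X-z]\rangle\big|&\le C\varepsilon\delta^2\eta^nh_i^p .
\end{aligned}\tag{A4}
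$$

Now let $s\to\infty$ and then $M\to\infty$. The averages converge to those of the continuum bridge in the potential $V^\lambda$. In the second limit the weights are uniformly integrable, because $V^\lambda(y)+2|y-z|^2/b^2$ is convex while $-\Delta\ge8/b^2$. The limits are smooth in $\lambda$, and bounds on finite differences survive pointwise convergence. Hence Eq. (A4) holds in the continuum.

### 3. The remainder

We display all arguments of $\mathcal F$ in Taylor's formula:

$$
\beta(V_{\rm QM}-V_n)=\int_0^1\frac{(1-\lambda)^n}{n!}\,\partial_\lambda^{n+1}\mathcal F(\lambda,x,z(x))\,d\lambda .\tag{A5}
$$

Since $\partial_\lambda\mathcal F=\hbar^{-1}\int_0^b\langle R_z(X)\rangle d\tau$, the first line of Eq. (A4) proves Eq. (13).

The gradient of Eq. (A5) has two contributions. For the first, hold $z$ fixed and write the path as $x\phi_\tau$ plus a path that vanishes at both ends. Differentiating the action and using $\ddot\phi=\phi$ gives

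$$
\nabla_x\mathcal F=\frac1\hbar\int_0^b\phi_\tau\,\langle\nabla V^\lambda(X)-(X-x)\rangle\,d\tau .\tag{A6}
$$

This is a continuum form of Kapil's scaled-gradient estimator [10]. Since $\int\phi_\tau d\tau\le2t$, the second line of Eq. (A4) bounds this contribution by $C(t/\hbar)\varepsilon\delta^2\eta^nh_i^p=C\varepsilon t^2\eta^nh_i^p$.

For the second contribution, $\partial_{z_i}T_z(y)=\frac12\nabla^2\partial_iV(z)[y-z,y-z]$, so

$$
\partial_{z_i}\mathcal F=\frac{1-\lambda}{2\hbar}\int_0^b\langle\nabla^2\partial_iV(z)[X-z,X-z]\rangle\,d\tau .
$$

By the third line of Eq. (A4), its $(n+1)$th derivative in $\lambda$ is at most $C\varepsilon bt\eta^nh_i^p$. It is multiplied by $\partial z/\partial x=(1+b^2K/8)^{-1}$. Equation (A2) and the inequality $b/(1+b^2)\le t$ give the same bound as for the first contribution. This proves Eq. (14). ∎

## Appendix B: Proof of Theorem 3

We use three standard inequalities [17]. Let $P\propto e^{-W}$ on a convex set, with $\nabla^2W\ge a^{-2}$. Then every probability density $Q$ satisfies

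$$
\mathcal D(Q\|P)\le\frac{a^2}2\int Q\,\Big|\nabla\ln\frac QP\Big|^2 .\tag{B1}
$$

Second, $Q$ and $P$ have a coupling with mean squared distance at most $2a^2\mathcal D(Q\|P)$. Third, under $P$, a coordinate deviates from its mean by more than $ra$ with probability at most $2e^{-r^2/2}$.

These apply to $W=\beta V_{\rm QM}$. Indeed, $V-|x|^2/2$ is convex. Prékopa's theorem, that marginals of log-concave functions are log-concave, applied to the harmonic bridge shows that $W-|x|^2/2a^2$ is convex [18].

Put $u=x/a$ and $L=\ln(1/\gamma)$. Note that $a^2$ is comparable to $\hbar/t$, which is bounded.

*Moments.* Let $\bar x=\langle x\rangle_{\rm QM}$. The identity $\langle\nabla V\rangle_{\rm QM}=0$ can be written as $A\bar x=-\langle\nabla V(x-\bar x)\rangle_{\rm QM}$, where $A\ge1$ is an averaged Hessian. By concentration and (H2), each component of the right side is $O(a)$. The decay of $A^{-1}$ then gives $|\bar x_i|\le Ca$. Thus every $u_i$ has uniform Gaussian tails.

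*Forces.* Equation (8) gives $x-z=(1+b^2A/8)^{-1}(b^2/8)\nabla V(x)$ for another averaged Hessian $A$. By Eq. (A2) and $t^2a\le C\delta$, there is an exponent $\ell\ge2$ such that

$$
h_i^{2p}\le CH_i,\qquad H_i=\sum_j\frac{(1+|u_j|)^\ell}{(1+|i-j|)^4}.
$$

After increasing $\ell$ if necessary, Eqs. (14), (A3) and (A6) yield

$$
a^2|\nabla(\beta V_n-W)|^2\le C\gamma^2\sum_i(1+|u_i|^\ell),\qquad a|\partial_iW|\le CH_i .\tag{B2}
$$

*Probability of the box.* Let $\mathcal B$ be the box. Define an odd map $S$ by $S(u)=u$ on $[0,L/2]$ and $S(u)=\frac L2[1+\tanh(2u/L-1)]$ for $u>L/2$. Then $|S(u)|\le|u|$ and $|\ln S'(u)|\le C|u|$.

Applying $S$ to each coordinate maps $P_{\rm QM}$ to a density $Q$ supported in $\mathcal B$. A change of variables and Eq. (B2) give

$$
\begin{aligned}
-\ln P_{\rm QM}(\mathcal B)&\le\mathcal D(Q\|P_{\rm QM})=\Big\langle W(aS(u))-W(au)-\sum_i\ln S'(u_i)\Big\rangle_{\rm QM}\\
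&\le C\sum_i\big\langle\mathbf 1_{|u_i|>L/2}\,|u_i|H_i\big\rangle_{\rm QM}\le Cd\,e^{-cL^2}\le Cd\gamma^2 .
\end{aligned}
$$

*Relative entropy.* Put $\mathcal D_n=\mathcal D(P_n\|P_{\rm QM})$, which is finite. Apply Eq. (B1) to $P_{\rm QM}$ conditioned on $\mathcal B$. With the preceding bounds, this gives

$$
\mathcal D_n\le C\gamma^2\sum_i\big(1+\langle|u_i|^\ell\rangle_n\big).
$$

Couple the scaled coordinates $u$ under $P_n$ to $v$ under $P_{\rm QM}$, with $\mathbb E|u-v|^2\le2\mathcal D_n$. Since $|u_i|\le L$,

$$
|u_i|^\ell\le2^\ell|v_i|^\ell+4L^{\ell-2}|u_i-v_i|^2 .
$$

Hence $\mathcal D_n\le C\gamma^2(d+L^{\ell-2}\mathcal D_n)$. For small $\gamma$ the last term can be absorbed on the left, which proves Eq. (15). The same coupling gives the bound on averages. ∎

## Appendix C: Proof of Theorem 4

Set $\min V=0$, and choose units in which the Hessians at the global minima $x^1,\dots,x^m$ exceed 2. Let $\varrho(x)$ be the distance to the nearest of these minima, so that $V\ge c\varrho^2$. Write $W=\beta V_{\rm QM}$ and $W_1=\beta V_1$. Choose $b_1\le1$ so that (H3) holds for $b\le b_1$.

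### 1. High temperature: $b\le b_1$

Treat the system as one site. Since $|x-z|\le Cb^2|\nabla V(x)|$, Theorems 1 and 2 give

$$
0\le W_1-W\le C\hbar b^5(1+\sqrt\beta\,\varrho)^p .
$$

Jensen's inequality, applied once in $\tau$ and once to the bridge, gives

$$
\exp\Big\{-\frac1\hbar\int_0^b\mathbb EV(X(\tau))\,d\tau\Big\}\le e^{-W(x)}\le\frac1b\int_0^b\mathbb E\,e^{-\beta V(X(\tau))}d\tau .
$$

The bridge variance is at most $\hbar b/4\le1/(4\beta)$. The left inequality, used on $\varrho\le\beta^{-1/2}$, shows that $\int e^{-W}\ge c\beta^{-d/2}$. The right inequality then gives $\langle e^{c\beta\varrho^2}\rangle_{\rm QM}\le C$. Consequently,

$$
\int|P_1-P_{\rm QM}|\le2\langle1-e^{-(W_1-W)}\rangle_{\rm QM}\le C\hbar b^5 .
$$

From now on $b\ge b_1$, and it suffices to prove a bound $C\hbar$.

### 2. Localization of the exact distribution

Choose a small fixed $r$. Let $\tilde V^j$ be symmetry-related potentials that equal $V$ within $4r$ of $x^j$, are quadratic far away, and have Hessian at least 1. They are obtained by smoothly cutting off the Taylor remainder at $x^j$. Let $\tilde P^j\propto e^{-\tilde W^j}$ be their exact distributions. We show that

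$$
\int\Big|P_{\rm QM}-\frac1m\sum_j\tilde P^j\Big|\le Ce^{-c/\hbar}.\tag{C1}
$$

Let $\tilde H$ be the direct sum of the $m$ modified Hamiltonians. The harmonic approximation and Agmon estimates [19] give the following facts for both $\hat H$ and $\tilde H$, with a fixed small $E_*>0$.

* There are $O(\hbar^{-d})$ eigenvalues below $E_*$.
* The corresponding eigenfunctions and their gradients have $L^2$ norm $O(e^{-c/\hbar})$ outside the balls of radius $r$ about the minima.
* The lowest $m$ eigenvalues are $O(\hbar)$ and are separated from the rest by at least $c\hbar$.

Let $J\psi=(\chi_j\psi)_j$, where the cutoff $\chi_j$ equals 1 within $r$ of $x^j$ and vanishes beyond $2r$. Then $J$ and $J^*$ map these eigenfunctions to approximate eigenfunctions of the other operator, with error $O(e^{-c/\hbar})$. In particular, the two ground-state energies agree to this accuracy.

Suppose first that $\beta\le\hbar^{-2}$. Put $Z=\operatorname{Tr}e^{-\beta\hat H}\ge e^{-C\beta\hbar}$, and let $\Pi$ project onto $\hat H\le E_*$. Duhamel's formula bounds the trace norm of $(e^{-\beta\hat H}-J^*e^{-\beta\tilde H}J)\Pi$ by $Ce^{-c/\hbar}Z$.

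The same bound holds with $1-\Pi$ in place of $\Pi$. Indeed, by the Golden–Thompson inequality, the states of either operator above $E_*/2$ have total weight at most $Ce^{-\beta E_*/4}\le Ce^{-c/\hbar}Z$. The remaining eigenfunctions of $\tilde H$ satisfy $\|(1-\Pi)J^*\tilde\psi\|=O(e^{-c/\hbar})$. Taking diagonals and normalizing gives Eq. (C1).

If $\beta>\hbar^{-2}$, all but $O(e^{-c/\hbar})$ of the population lies in the lowest $m$ states. Their span is exponentially close to that of the cut-off ground states of the $\tilde V^j$, which have disjoint supports. Thus $P_{\rm QM}$ is exponentially close to a mixture of the $\tilde P^j$. Symmetry gives each ball the same probability, so Eq. (C1) holds again.

### 3. Tails of the approximate distribution

Equations (10) and (11) can be rearranged as

$$
W_1=\frac1\hbar\int_0^b\Big[\tfrac12|\dot q_\tau|^2+V(q_\tau)+\Gamma(q_\tau,\Sigma_\tau)\Big]d\tau+\Lambda(K),\tag{C2}
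$$

where

$$
\Gamma(y,\Sigma)=\mathbb EV(y+\Sigma^{1/2}N)-V(y),\qquad
\Lambda=\frac12\operatorname{tr}\Big[\ln\frac{\sinh2\xi}{2\xi}-\xi\coth2\xi+\frac12\Big].
$$

We have $\Lambda\ge0$, because it is the relative entropy of the centred reference bridge with respect to the free bridge. We also have $\Gamma\ge-C\operatorname{tr}\Sigma$, because the Hessian is bounded below. Since $\varrho$ is 1-Lipschitz, $V\ge c\varrho^2$ and $b\ge b_1$, the first two terms in Eq. (C2) contribute at least $c\varrho(x)^2/\hbar$.

Let $W_1^*$ be the common value of $W_1$ at the minima. We claim that

$$
W_1(x)-W_1^*\ge c\varrho(x)^2/\hbar-C .\tag{C3}
$$

Fix a small $\epsilon_0>0$. If $\varrho\ge\epsilon_0b$, the bounds $\Sigma_\tau\le C\hbar b$ and $W_1^*\le Cb$ give $W_1-W_1^*\ge c\varrho^2/\hbar-Cb^2$. This implies Eq. (C3) for small $\hbar$.

If $\varrho<\epsilon_0b$, comparison with the nearest minimum in Eq. (7) gives $V(z)\le4\epsilon_0^2$ and $|x-z|\le\varrho$. So $z$ lies near some $x^j$, and $K$ is uniformly positive. Equation (8) then gives $|z-x^j|\le C\varrho/b^2$. Let a superscript $j$ denote values for $x=x^j$. Equation (9) and the formula for $\Lambda$ yield

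$$
\int_0^b|q_\tau-x^j|\,d\tau+\frac1\hbar\int_0^b\|\Sigma_\tau-\Sigma^j_\tau\|\,d\tau+|\Lambda(K)-\Lambda(K^j)|\le C\varrho .\tag{C4}
$$

In this case $\Sigma_\tau\le C\hbar$, and

$$
\Gamma(q,\Sigma)-\Gamma(x^j,\Sigma^j)\ge-C\hbar|q-x^j|-C\|\Sigma-\Sigma^j\| .
$$

For $|q-x^j|\le1$ this follows by differentiating $\Gamma$. Otherwise it follows from $\Gamma\ge-C\hbar$ and $\Gamma(x^j,\Sigma^j)\le C\hbar$. Hence $W_1-W_1^*\ge c\varrho^2/\hbar-C\varrho$, which proves Eq. (C3).

### 4. Comparison within a well

Let $|x-x^j|\le r$, where $r<\epsilon_0b_1$, and put $u=(x-x^j)/\sqrt\hbar$. The relaxed points of $V$ and $\tilde V^j$ both lie within $2r$ of $x^j$, so they coincide. Since $K>0$, Eq. (9) gives $|q_\tau-z|\le|x-z|\le r$. The mean path therefore stays at least a distance $r$ from the region where the two potentials differ.

It follows that the Gaussian average of $V-\tilde V^j$ has derivatives $O(e^{-c/\hbar})$ with respect to its mean and covariance. By Eq. (C4), replacing $V$ by $\tilde V^j$ changes $W_1(x)-W_1^*$ by $O(e^{-c/\hbar})$, uniformly in $b$. Integrating Eq. (14) for $\tilde V^j$ from $x^j$ to $x$ then gives

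$$
\big|[W_1(x)-W_1^*]-[\tilde W^j(x)-\tilde W^j(x^j)]\big|\le C\hbar(1+|u|)^p .
$$

Both bracketed terms are at least $c|u|^2-C$. For the first this is Eq. (C3), and for the second it follows from convexity and Eq. (B2). Equation (B2) also bounds the second term above on $|u|\le1$, so the normalization integrals in $u$ are bounded below.

Now use $|e^{-A}-e^{-B}|\le|A-B|(e^{-A}+e^{-B})$ inside the balls, and the Gaussian tail bounds outside them. After normalization,

$$
\int\Big|P_1-\frac1m\sum_j\tilde P^j\Big|\le C\hbar .
$$

Together with Eq. (C1), this proves Eq. (16). ∎
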